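\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Borel}{\mathcal{B}}
\newcommand{\blocks}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\p}{\mathcal{L}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\base}{\vartheta}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Lyapunov exponents, escape rates, and a maximum principle]{Lyapunov exponents, escape rates, and a maximum principle for random dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Froyland and Stancevic that bounds the escape rates from the sign sets of a decaying function by the Lyapunov exponent of that function under a Perron-Frobenius cocycle. Subtracting the indicator of the survivor set produces a function that becomes nonpositive and then stops decaying; the theorem follows from the triangle inequality. The same idea gives their lower bound on topological entropy for random shifts of finite type.
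\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A region of phase space is \emph{metastable} if trajectories take a long time to leave it. For a single nonsingular map, such regions are commonly read off from the signs of a real eigenfunction of the Perron-Frobenius operator \cite{DJ99}. Froyland and Stancevic \cite{FS10} justified this in terms of open dynamics: if the eigenvalue is $\rho\in(0,1)$, then mass escapes from each sign set at a rate of at most $-\log\rho$.

For random maps, eigenvalues give way to Lyapunov exponents of a Perron-Frobenius cocycle, and the metastable sets move with time \cite{FLQ10}. The main theorem of \cite{FS13} (Theorem 2.7 there) says that if the push-forwards of a bounded function $f$ decay in $L^1$ with exponent $\lambda<0$, then the rate of escape from their positive sets, and from their negative sets, is at most $-\lambda$. Versions for stochastic differential equations were later obtained by Froyland and Koltai \cite[Theorem 19]{FK17}, by Froyland, Koltai and Stahn \cite[Theorem 8]{FKS20}, and by Chemnitz, Engel and Koltai \cite{CEK24}.

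The simplest proof we know of in the literature is the original one, which has two quantitative parts. A lemma shows that $f$ has mean zero, so that each positive set carries exactly half of the norm. This half is then carried back to time zero through a chain of integral inequalities over survivor sets with varying starting times and lengths. For matrix cocycles, \cite[Section 4]{FS13} replaces the chain by an inductive comparison of the closed cocycle with an open one.

The purpose of this note is to \emph{replace both parts by a comparison of $f$ with one other function}. Suppose that $|f|\le1$, let $S$ be the set of points that stay in the positive sets up to time $n$, and consider
\[
  g=f-\one_S .
\]
A positive value of a push-forward must come from a positive value one step earlier. No trajectory sees only positive values of $g$ and its push-forwards up to time $n$, so the $n$th push-forward of $g$ is nonpositive. A function of one sign does not decay. Since $f$ stays within $L^1$-distance $m(S)$ of $g$, the norm of $f$ can fall by at most $2m(S)$ after time $n$, and this is the theorem. We still follow preimages backwards, as in \cite{FS13}, but only a sign is passed from one step to the next. The mean of $f$, the masses of its positive and negative parts, and the open cocycle never enter.

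Tracing a forbidden sign back to the initial data is the classical way to prove a discrete maximum principle, and the finite-time estimate we reach is essentially the one in \cite{FS13}. What we have not seen elsewhere is the use of the comparison function $f-\one_S$ to obtain it.

Section \ref{sec:general} contains the complete proof, under the hypotheses of \cite{FS13}, and an example showing that the bound is sharp. In Section \ref{sec:rsft}, which is not needed for the main theorem, we apply the same idea to random shifts of finite type.

\section{A bound on escape rate for a measurable map cocycle}\label{sec:general}

Our setting and definitions are those of \cite{FS13}. The base is a probability space $(\Omega,\F,\prob)$ with measurable singletons and an invertible measure-preserving map $\base$. The phase space is a finite measure space $(X,\Borel,m)$. Functions are real-valued, and $\norm{\cdot}$ is the norm of $L^1=L^1(X,\Borel,m)$. A \emph{measurable map cocycle} $T$ is generated by nonsingular maps $T_\omega:X\to X$, jointly measurable in $(\omega,x)$, through
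\[
  T^{(0)}_\omega=\mathrm{id},\qquad
  T^{(n)}_\omega=T_{\base^{n-1}\omega}\circ\cdots\circ T_\omega .
\]

\subsection{From Lyapunov exponents to escape rates}

\begin{definition}
A \emph{random set} is a map $A:\Omega\to\Borel$ whose graph $\{(\omega,x):x\in A(\omega)\}$ belongs to $\F\otimes\Borel$. Its restriction to a forward orbit of $\base$ is an \emph{orbit set}. The \emph{survivor sets} and the \emph{escape rate} of $A$ at $\omega$ are
\[
  A^{(n)}(\omega):=\bigcap_{j=0}^{n-1}(T^{(j)}_\omega)^{-1}A(\base^j\omega),
  \qquad
  E(A,\omega):=-\limsup_{n\to\infty}\frac1n\log m(A^{(n)}(\omega)).
\]
\end{definition}

\begin{definition}
The \emph{Perron-Frobenius cocycle} of $T$ is $\p^{(n)}_\omega=\p_{\base^{n-1}\omega}\cdots\p_\omega$, where the linear operator $\p_\omega$ on $L^1$ is determined by
\begin{equation}\label{eq:pf}
  \int_B\p_\omega u\,dm=\int_{T_\omega^{-1}B}u\,dm,\qquad B\in\Borel .
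\end{equation}
The \emph{Lyapunov exponent} of $f\in L^1$ is $\lambda(\omega,f):=\limsup_{n\to\infty}\frac1n\log\norm{\p^{(n)}_\omega f}$.
\end{definition}

Two facts about signs can be read directly from \eqref{eq:pf}.
\begin{itemize}
  \item[(a)] If $u\ge0$ or $u\le0$, then $\p_\omega u$ has the same sign as $u$ (let $B$ vary) and the same norm (take $B=X$).
  \item[(b)] If $\p_\omega u>0$ on a set $B$ of positive measure, then $u>0$ on a subset of $T_\omega^{-1}B$ of positive measure (both sides of \eqref{eq:pf} are positive).
\end{itemize}

\begin{theorem}[Main Theorem of \cite{FS13}]\label{thm:main}
Let $T$ be a measurable map cocycle with Perron-Frobenius cocycle $\p$. Let $\omega^*\in\Omega$ be aperiodic, and let $f\in L^\infty$ satisfy $\lambda(\omega^*,f)<0$. Then
\[
  A_\pm(\base^n\omega^*):=\{\pm\p^{(n)}_{\omega^*}f>0\},\qquad n\ge0,
\]
are orbit sets, and $E(A_\pm,\omega^*)\le-\lambda(\omega^*,f)$.
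\end{theorem}

\begin{proof}
The points $\base^n\omega^*$ are distinct, so $A_\pm$ are well defined. Extended by $\emptyset$ off the orbit, their graphs are countable unions of measurable rectangles, so they are orbit sets. By scaling $f$ and changing its sign, it suffices to treat $A_+$ when $|f|\le1$.

Fix $n$, and put $S:=A_+^{(n+1)}(\omega^*)$ and $g:=f-\one_S$. Write $f_j:=\p^{(j)}_{\omega^*}f$ and $g_j:=\p^{(j)}_{\omega^*}g$. Applying (a) to $\one_S$ gives
\begin{equation}\label{eq:close}
  g_j\le f_j\quad\text{and}\quad\norm{f_j-g_j}=m(S)\qquad\text{for all }j\ge0,
\end{equation}
and we take versions of the $g_j$ for which the inequality holds everywhere.

We claim that $g_n\le0$ almost everywhere. Otherwise, starting from $\{g_n>0\}$ and applying (b) $n$ times, we find a set of positive measure on which $g_j\circ T^{(j)}_{\omega^*}>0$ for all $0\le j\le n$. Since $g_j\le f_j$, this set lies in $S$. But $g_0=f-1\le0$ almost everywhere on $S$, a contradiction.

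Thus $g_n$ has one sign, and (a) gives $\norm{g_N}=\norm{g_n}$ for all $N\ge n$. By \eqref{eq:close},
\[
  \norm{f_n}\le\norm{g_n}+m(S)=\norm{g_N}+m(S)\le\norm{f_N}+2m(S).
\]
As $\lambda(\omega^*,f)<0$, we have $\norm{f_N}\to0$. Hence $\norm{f_n}\le2m(S)\le2m(A_+^{(n)}(\omega^*))$ for every $n$, and applying $\limsup\frac1n\log$ gives $\lambda(\omega^*,f)\le-E(A_+,\omega^*)$.
\end{proof}

\begin{remark}
Exponential decay was not needed. For every $f\in L^\infty$ whose push-forwards tend to zero in $L^1$, the proof gives
\begin{equation}\label{eq:finite}
  \norm{\p^{(n)}_{\omega^*}f}\le2\norm{f}_{L^\infty}\,m(A_\pm^{(n+1)}(\omega^*)),\qquad n\ge0.
\end{equation}
\end{remark}

\begin{remark}
Inequality \eqref{eq:finite} is a relative of Doob's maximal inequality. If $m(X)=1$, the conditional expectations of $f$ given the decreasing $\sigma$-algebras $(T^{(j)}_{\omega^*})^{-1}\Borel$ form a reversed martingale with the same signs as $f_j\circ T^{(j)}_{\omega^*}$. The chain of integrals in \cite{FS13} corresponds to stopping this martingale when it first becomes nonpositive, that is, to sorting trajectories by the last time they lie outside $A_+$. The proof above needs no such decomposition.
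\end{remark}

\subsection{Sharpness of the bound}

A single system shows that the bound can be attained, and that $L^\infty$ cannot be replaced by $L^p$ for any finite $p$.

\begin{example}
Let $X=\mathbb{Z}$ and $m(\{x\})=r^{|x|}$, where $0<r<1$. Over any base with an aperiodic point $\omega^*$, let $T_\omega(x)=x-\sgn x$ for all $\omega$. For $1\le s<1/r$, the function $f(x)=s^{|x|}\sgn x$ is integrable and satisfies $\p_\omega f=rsf$, so $\lambda(\omega^*,f)=\log(rs)<0$. For $n\ge1$ the survivor set $A_+^{(n)}(\omega^*)=\{x\ge n\}$ has measure $r^n/(1-r)$, so $E(A_+,\omega^*)=-\log r$.

When $s=1$, equality holds in Theorem \ref{thm:main}, and in \eqref{eq:finite} for every $n$. When $s>1$, we have $E(A_+,\omega^*)>-\lambda(\omega^*,f)$, although $f\in L^p$ as long as $rs^p<1$.
\end{example}

\section{Topological entropy of random subshifts}\label{sec:rsft}

We now turn to the entropy bound of \cite[Theorem 4.11]{FS13}. Let $M(\omega)$ be a random $k\times k$ matrix with entries in $\{0,1\}$, put $M^{(n)}(\omega):=M(\omega)\cdots M(\base^{n-1}\omega)$, and fix $\omega^*\in\Omega$. For a row vector $v\in\R^k$, write $v_n:=vM^{(n)}(\omega^*)$ and $\lambda(\omega^*,v):=\limsup\frac1n\log\norm{v_n}_1$.

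\begin{definition}
A word $x_j\dots x_n$ over $\{1,\dots,k\}$ is \emph{admissible} if $M_{x_ix_{i+1}}(\base^i\omega^*)=1$ for $j\le i<n$. Let $\blocks_n$ be the set of admissible words $x_0\dots x_{n-1}$, and let $\blocks_n^\pm$ consist of those with $\pm v_i(x_i)>0$ for every $i$. The corresponding \emph{topological entropies} are $h:=\limsup\frac1n\log|\blocks_n|$ and $h_\pm:=\limsup\frac1n\log|\blocks_n^\pm|$.
\end{definition}

The matrices need not preserve the norm of a nonnegative vector. In place of (a) we use uniform aperiodicity, through the same bound on matrix entries as in \cite{FS13}.

\begin{theorem}\label{thm:shift}
Suppose that for some $N\ge1$ all the matrices $M^{(N)}(\base^n\omega^*)$, $n\ge0$, have positive entries. If $\lambda(\omega^*,v)<h$, then $h_\pm\ge\lambda(\omega^*,v)$.
\end{theorem}

\begin{proof}
It suffices to treat $h_+$ when $\norm{v}_\infty\le1$. Fix $n$ and put $S:=\blocks^+_{n+1}$. For an admissible word $w=x_j\dots x_n$, let $u(w)$ be the number of words of $S$ that end in $w$, and set $g(w):=v_j(x_j)-u(w)$. If $j\ge1$, then $g(w)$ is the sum of $g$ over the admissible one-letter extensions of $w$ to the left. A letter $x_n$ with $g(x_n)>0$ would therefore extend to an admissible word $x_0\dots x_n$ with $g>0$ on every suffix. That word would lie in $S$, where $g=v(x_0)-1\le0$. Hence, regarding $u$ as a vector indexed by the last letter, we have $u-v_n\ge0$ and $\norm{u}_1=|S|$.

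For $p\ge N$, let $\sigma_p$ be the sum of the entries of $M^{(p-N)}(\base^{n+N}\omega^*)$. The entries of $M^{(N)}(\base^n\omega^*)$ lie in $[1,k^N]$, so the row sums of $M^{(p)}(\base^n\omega^*)$ lie in $[\sigma_p,k^N\sigma_p]$. Thus
\[
  \sigma_p\norm{u-v_n}_1\le\norm{(u-v_n)M^{(p)}(\base^n\omega^*)}_1\le k^N\sigma_p|S|+\norm{v_{n+p}}_1 .
\]
Since $|\blocks_{n+p+1}|\le k^{n+1+N}\sigma_p$ and $\lambda(\omega^*,v)<h$, the ratio $\norm{v_{n+p}}_1/\sigma_p$ tends to zero along a subsequence of $p$. It follows that $\norm{u-v_n}_1\le k^N|S|$, and so $\norm{v_n}_1\le(1+k^N)|\blocks^+_{n+1}|$ for every $n$. Applying $\limsup\frac1n\log$ finishes the proof.
\end{proof}

\begin{remark}
In \cite[Theorem 4.11]{FS13}, $v$ lies in an Oseledets subspace with exponent $\lambda_\ell<\lambda_1$. Every vector $v'$ satisfies $\norm{v'M^{(n)}(\omega^*)}_1\le\norm{v'}_\infty|\blocks_{n+1}|$, so $\lambda_1\le h$ and Theorem \ref{thm:shift} applies. The words of $\blocks_n^+$ and $\blocks_n^-$ are admissible for the two complementary subshifts constructed there, so both subshifts have entropy at least $\lambda_\ell$.
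\end{remark}

\end{document}
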